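\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\kod}{\operatorname{kod}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ddt}[1]{\frac{\partial #1}{\partial t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Song--Tian scalar curvature bound]{A short proof of the Song--Tian scalar curvature bound for the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Tian that the normalized K\"ahler-Ricci flow has bounded scalar curvature when the canonical bundle is semi-ample. A reverse H\"older inequality and an integration in time control the volume form. One application of the maximum principle then gives the Schwarz lemma, the gradient estimate and the curvature bound together. The only substantial results quoted are Yau's solution of the Calabi conjecture and the positivity of Tian's $\alpha$-invariant for one fixed K\"ahler form.
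\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$. Given a K\"ahler metric $g_0$ on $X$, the normalized K\"ahler-Ricci flow is the equation
\begin{equation}\label{flow}
\ddt{g}=-\Ric(g)-g,\qquad g|_{t=0}=g_0 .
\end{equation}
Its solution exists for all $t\geq0$ exactly when the canonical bundle $K_X$ is nef \cite{Ts,TZ}. This holds when $K_X$ is semi-ample, that is, when some positive multiple of $K_X$ is generated by global sections. According to the abundance conjecture, there are no other examples. The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Song--Tian \cite{ST3}]\label{main}
Suppose that $K_X$ is semi-ample. Then the scalar curvature $R$ of the solution of \eqref{flow} satisfies
\[
|R|\leq C\qquad\text{on } X\times[0,\infty),
\]
where $C$ depends only on $X$ and $g_0$.
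\end{theorem}

For $\kod(X)=0$, the convergence of the unnormalized flow goes back to Cao \cite{C}. For $\kod(X)=n$, Theorem \ref{main} is due to Zhang \cite{Z}. For $0<\kod(X)<n$ the flow collapses, and Song and Tian first bounded $R$ away from the singular fibres of the canonical fibration \cite{ST1,ST2}. They adapted the gradient estimates used by Perelman on Fano manifolds \cite{SeT}.

The proof of the global bound in \cite{ST3} has three stages. We keep this outline, together with the Ricci potential $u$ used there, and replace the argument at each stage.

\begin{enumerate}
\item \emph{The potential.} In \cite{ST3} the potential is bounded by quoting the extension of Ko\l odziej's estimate \cite{K} to collapsing classes \cite{DP,EGZ}, which rests on the theory of capacities. That estimate has since been reproved by Guo, Phong and Tong with auxiliary equations and De Giorgi iteration \cite{GPT}, by Guedj and Lu with envelopes \cite{GL1}, and by Guo, Song and Sturm with a time-averaged heat kernel \cite{GSS}. We prove the case that is needed in a few lines (Lemma \ref{osc}). Comparing a multiple of the potential with a solution of Yau's equation at a single point gives a reverse H\"older inequality, which can be iterated directly.

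\item \emph{The volume form.} The lower bound in \cite{ST3} uses a barrier, obtained by solving a family of elliptic Monge-Amp\`ere equations, applying \cite{DP,EGZ} again, and patching the solutions in time. We replace this by one integration over $[t,t+1]$.

\item \emph{The curvature.} In \cite{ST3} the Schwarz lemma, the gradient estimate and the Laplacian estimate are proved one after another, the last two with quotients of Cheng-Yau type. We show instead that the single function
\[
Q=R+3|\nabla u|^2+(1+\tr_\omega\chi)\,e^{(A-u)^2}
\]
satisfies $(\partial_t-\Delta)Q\leq C-Q$. Here $\chi$ is a pulled-back Fubini-Study form and $A$ is a large constant.
\end{enumerate}

Several of the ideas come from earlier work. The combination of an auxiliary Monge-Amp\`ere equation with the $\alpha$-invariant is that of \cite{GPT}, which builds on work of Chen and Cheng. The comparison \eqref{compare} is the linear case of the key inequality of \cite{GL1}. An auxiliary density weighted by an exponential of the potential appears in \cite{GL2}, and Moser iteration on such exponentials appears in \cite{TW}. Controlling $\partial_t\varphi$ by $\varphi$ and a bound on $R$ is a familiar device, used for instance in \cite{TWY}. When $c_1(X)=0$, a linear combination of $R$, $|\nabla u|^2$ and $u^2$ proves Chow's scalar curvature estimate; see \cite[Section 3]{CL}. The trace term is added to a gradient quantity in \cite{ST3,JS}, and nonlinear exponential weights are common in gradient estimates, for example in \cite{B}. The contribution of this note is the short proof of Lemma \ref{osc}, the removal of the barrier, and the choice of $Q$.

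As in \cite{ST3}, the theorem can be restated for the unnormalized flow.

\begin{corollary}\label{cor}
Suppose that $K_X$ is semi-ample, and let $\tilde g(s)$ solve $\partial_s\tilde g=-\Ric(\tilde g)$ with $\tilde g(0)=g_0$. Then $|R(\tilde g(s))|\leq C(1+s)^{-1}$ on $X$ for all $s\geq0$.
\end{corollary}

\section{Potential and volume estimates}

Let $\omega=\omega(t)=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ be the K\"ahler form of the solution of \eqref{flow}. We use the conventions
\[
\Ric=-\ddbar\log\omega^n,\qquad R=\tr_\omega\Ric,\qquad
\Delta f=g^{i\bar j}f_{i\bar j},\qquad |\nabla f|^2=g^{i\bar j}f_if_{\bar j},
\]
and we write $\Box=\partial_t-\Delta$. A dot denotes $\partial_t$. The letters $C,C_0,C_1,\dots$ denote positive constants independent of the point and the time, and $C$ may change from line to line.

Choose $m\geq1$ and sections $s_0,\dots,s_N$ of $mK_X$ with no common zero. They define a holomorphic map $\pi:X\to\mathbb P^N$ and a smooth positive volume form $\Omega=(\sum_j|s_j|^2)^{1/m}$. We scale the sections so that $\int_X\Omega=1$. Then
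\[
\chi:=\ddbar\log\Omega=\frac1m\pi^*\omega_{FS}\geq0,
\qquad\text{where }\omega_{FS}=\ddbar\log\sum_j|Z_j|^2 .
\]

Fix $\Lambda\geq1$ with $\chi\leq\Lambda\omega_0$. The K\"ahler forms $\omega_t=e^{-t}\omega_0+(1-e^{-t})\chi$ satisfy $\omega_t\leq\Lambda\omega_0$ and
\[
(2\Lambda)^{-1}(\chi+e^{-t}\omega_0)\leq\omega_t\leq\chi+e^{-t}\omega_0 .
\]
Let $\kappa\in\{0,\dots,n\}$ be the maximal rank of $\chi$ on $X$. Then $\chi^{\kappa+1}=0$ and $\int_X\chi^\kappa\wedge\omega_0^{n-\kappa}>0$. Expanding $(\chi+e^{-t}\omega_0)^n$ gives
\begin{equation}\label{refvol}
\omega_t^n\leq Ce^{-(n-\kappa)t}\,\Omega,\qquad
\int_X\omega_t^n\geq C^{-1}e^{-(n-\kappa)t}.
\end{equation}

Define smooth functions $u$ and $\varphi$ on $X\times[0,\infty)$ by
\begin{equation}\label{defu}
u=\log\frac{e^{(n-\kappa)t}\omega^n}{\Omega},\qquad
\dot\varphi+\varphi=u,\qquad \varphi|_{t=0}=0 .
\end{equation}
Differentiating $u$ in space and in time, we find
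\begin{equation}\label{equ}
\Ric=-\chi-\ddbar u,\qquad \dot u=-R-\kappa,\qquad \Box u=\tr_\omega\chi-\kappa .
\end{equation}
Moreover
\[
\omega=\omega_t+\ddbar\varphi,
\]
because both sides solve $\dot\sigma+\sigma=\chi+\ddbar u$ with initial value $\omega_0$. By \eqref{equ} we have $\partial_t\Ric=\ddbar R$, and so
\begin{equation}\label{eqR}
\Box R=|\Ric|^2+R\geq \frac{R^2}{n}+R .
\end{equation}
The maximum principle gives the usual lower bound
\begin{equation}\label{lowerR}
R\geq\min\Big(-n,\ \min_XR(\cdot,0)\Big).
\end{equation}

We quote two classical results. Below, $\|\cdot\|_p$ is the norm of $L^p(X,\Omega)$.

\begin{enumerate}
\item[(Y)] (Yau \cite{Y1}.) Let $\theta$ be a K\"ahler form on $X$ and $\mu$ a smooth positive volume form with $\int_X\mu=\int_X\theta^n$. Then there is a smooth function $\psi$ with $\theta+\ddbar\psi>0$ and $(\theta+\ddbar\psi)^n=\mu$.

\item[(T)] (Tian \cite[Proposition 2.1]{Ti}, based on an inequality of H\"ormander.) There are $\alpha,D>0$, depending only on $X$, $\Lambda\omega_0$ and $\Omega$, such that $\|e^{-\alpha\psi}\|_2\leq D$ for every smooth $\psi$ with $\Lambda\omega_0+\ddbar\psi\geq0$ and $\max_X\psi=0$.
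\end{enumerate}

Statement (Y) is used only for existence, and (T) concerns one fixed K\"ahler form. Uniformity as the class degenerates comes from the next lemma.

\begin{lemma}\label{osc}
Let $\theta\leq\Lambda\omega_0$ be a K\"ahler form and let $V=\int_X\theta^n$. Suppose that $v\in C^\infty(X)$ and $B>0$ satisfy
\[
\theta+\ddbar v>0,\qquad(\theta+\ddbar v)^n\leq BV\Omega .
\]
Then $\osc_Xv\leq\alpha^{-1}\log(4^nB^2D^3)$.
\end{lemma}

\begin{proof}
Normalize $\max_Xv=0$ and put $f=e^{-\alpha v}$. By (T), $\|f\|_1\leq\|f\|_2\leq D$. Given $k\geq1$, use (Y) to solve
\[
(\theta+\ddbar\psi)^n=\frac{f^k}{\|f\|_k^k}\,V\Omega,\qquad
\theta+\ddbar\psi>0,\qquad\max_X\psi=0 .
\]
Let $x$ be a maximum point of $\psi-kv$. At $x$ we have
\begin{equation}\label{compare}
0<\theta+\ddbar\psi\leq\theta+k\ddbar v\leq k(\theta+\ddbar v).
\end{equation}
Taking $n$-th powers and cancelling $V$ gives $f(x)^k\leq Bk^n\|f\|_k^k$. The function $e^{\alpha\psi}f^k=e^{\alpha(\psi-kv)}$ is also maximal at $x$, and $\psi(x)\leq0$. Hence
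\[
f^k\leq Bk^n\|f\|_k^k\;e^{-\alpha\psi}\qquad\text{on all of }X.
\]
Since $\theta\leq\Lambda\omega_0$, (T) applies to $\psi$. Taking $L^2$ norms, we obtain
\[
\|f\|_{2k}\leq(BDk^n)^{1/k}\,\|f\|_k .
\]
Apply this with $k=1,2,4,\dots$. As $\sum_{j\geq0}2^{-j}=\sum_{j\geq0}j2^{-j}=2$, we conclude that
\[
e^{\alpha\osc_Xv}=\|f\|_\infty\leq4^n(BD)^2\|f\|_1\leq4^nB^2D^3 .\qedhere
\]
\end{proof}

We can now bound the volume form on both sides.

\begin{proposition}\label{volume}
We have $|u|\leq C$ on $X\times[0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{equ} and \eqref{lowerR},
\[
\ddot\varphi+\dot\varphi=\dot u\leq C_0 .
\]
Integrating in time at each point gives $\dot\varphi\leq C$. If the maximum of $\varphi$ on $X\times[0,T]$ occurs at a positive time, then $\dot\varphi\geq0$ and $\omega\leq\omega_t$ at that point, so $\varphi\leq u\leq C$ there by \eqref{refvol}. Thus $\varphi\leq C$ everywhere, and
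\[
u=\dot\varphi+\varphi\leq C .
\]

Together with \eqref{refvol}, this gives $\omega^n\leq C(\int_X\omega_t^n)\,\Omega$. Lemma \ref{osc}, with $\theta=\omega_t$ and $v=\varphi(\cdot,t)$, yields $\osc_X\varphi(\cdot,t)\leq C$. Also $\int_Xe^u\Omega=e^{(n-\kappa)t}\int_X\omega_t^n\geq C^{-1}$, so at each time
\[
\max_X\varphi\geq\max_Xu-\max_X\dot\varphi\geq-C .
\]
Therefore $|\varphi|\leq C$.

Finally, \eqref{defu} and $\dot u\leq C_0$ give, at every $(z,t)$,
\[
e\,\varphi(z,t+1)-\varphi(z,t)=\int_0^1e^su(z,t+s)\,ds\leq(e-1)\big(u(z,t)+C_0\big).
\]
The left side is bounded, so $u\geq-C$.
\end{proof}

\section{A combined Schwarz and gradient estimate}

Put $S=1+\tr_\omega\chi\geq1$. We first recall the pointwise calculation behind the Schwarz lemma \cite{Y2}, in the parabolic form of \cite{ST1}, and include its proof.

\begin{lemma}\label{schwarz}
We have $\Box\log S\leq2mS$.
\end{lemma}

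\begin{proof}
The metric $\eta=\omega_{FS}/m$ has bisectional curvature at most $2m$, and
$\tr_\omega\chi=g^{i\bar j}\eta_{a\bar b}\pi^a_i\overline{\pi^b_j}$.
Take holomorphic normal coordinates for $g(t)$ at a given point and for $\eta$ at its image. At that point,
\begin{align*}
\partial_tS&=\langle\Ric,\chi\rangle+\tr_\omega\chi,\\
\Delta S&=\langle\Ric,\chi\rangle+\sum|\pi^a_{ik}|^2
-\sum R^\eta_{a\bar bc\bar d}\,\pi^a_i\overline{\pi^b_i}\,\pi^c_k\overline{\pi^d_k}.
\end{align*}
The last sum is at most $2m(\tr_\omega\chi)^2$, so $\Box S\leq2mS^2-\sum|\pi^a_{ik}|^2$. Since $S_k=\sum\pi^a_{ik}\overline{\pi^a_i}$, the Cauchy-Schwarz inequality gives $|\nabla S|^2\leq S\sum|\pi^a_{ik}|^2$. Hence
\[
\Box\log S=\frac{\Box S}{S}+\frac{|\nabla S|^2}{S^2}\leq2mS .\qedhere
\]
\end{proof}

By Proposition \ref{volume}, we can fix a constant $A$ such that $w=A-u$ satisfies $2m\leq w\leq C$. In particular $w\geq2$, and so
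\begin{equation}\label{weight}
e^{w^2}\geq e^{2w}\geq e^4(2w-3)\geq9+12w .
\end{equation}

\begin{proposition}\label{keyprop}
The function $Q=R+3|\nabla u|^2+Se^{w^2}$ satisfies
\[
\Box Q\leq C-Q\qquad\text{on }X\times[0,\infty).
\]
\end{proposition}

\begin{proof}
Write $Q=P+e^L$, where
\[
P=R+3|\nabla u|^2,\qquad L=\log S+w^2 .
\]
By \eqref{equ}, $\Box w=1+\kappa-S$. Lemma \ref{schwarz} and the bounds on $w$ give
\[
\Box L\leq2mS+2w(1+\kappa-S)-2|\nabla u|^2\leq C_1-S-2|\nabla u|^2 .
\]
Since $\Box e^L=e^L(\Box L-|\nabla L|^2)$, it follows that
\begin{equation}\label{good}
(\Box+1)e^L\leq e^L\big(C_1+1-S-2|\nabla u|^2-|\nabla L|^2\big).
\end{equation}

We now check that the negative terms in \eqref{good} absorb the errors in the evolution of $P$. By \eqref{equ}, $\nabla\Box u=\nabla S$. The Ricci term in the Bochner formula cancels against the one in $\partial_tg^{i\bar j}$, which leaves
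\begin{equation}\label{bochner}
\Box|\nabla u|^2=|\nabla u|^2-|\nabla\nabla u|^2-|\nabla\overline\nabla u|^2
+2\operatorname{Re}\langle\nabla S,\nabla u\rangle .
\end{equation}
The definition of $L$ gives $\nabla S=S(\nabla L+2w\nabla u)$, so
\[
2\operatorname{Re}\langle\nabla S,\nabla u\rangle\leq S|\nabla L|^2+(1+4w)S|\nabla u|^2 .
\]
Since $\chi\geq0$, we have $|\chi|\leq S$. The identity $\Ric=-\chi-\ddbar u$ then gives
\[
|\nabla\overline\nabla u|^2\geq\tfrac12|\Ric|^2-S^2 .
\]
Substitute these two inequalities into \eqref{bochner}, and use \eqref{eqR} and $S\geq1$. We obtain
\[
(\Box+1)P\leq2R-\tfrac12|\Ric|^2+3S^2+(9+12w)S|\nabla u|^2+3S|\nabla L|^2 .
\]
Here $2R-\frac12|\Ric|^2\leq2R-\frac1{2n}R^2\leq2n$. By \eqref{weight}, $e^L\geq(9+12w)S\geq6S$. Therefore
\begin{equation}\label{bad}
(\Box+1)P\leq2n+e^L\big(\tfrac12S+|\nabla u|^2+|\nabla L|^2\big).
\end{equation}

Adding \eqref{good} and \eqref{bad}, we arrive at
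\[
(\Box+1)Q\leq2n+e^{w^2}S\big(C_1+1-\tfrac12S\big)\leq2n+\tfrac12(C_1+1)^2e^{w^2}\leq C .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound for $R$ is \eqref{lowerR}. If the maximum of $Q$ on $X\times[0,T]$ occurs at a positive time, then $\Box Q\geq0$ at that point, and Proposition \ref{keyprop} gives $Q\leq C$ there. Since $T$ is arbitrary,
\[
R\leq Q\leq\max\Big(C,\ \max_XQ(\cdot,0)\Big)\qquad\text{on }X\times[0,\infty).
\]
All constants depend only on $X$, $g_0$ and the sections $s_j$, and the sections can be fixed once for each $X$.
\end{proof}

Since $R$ is bounded below, the bound on $Q$ also recovers the estimates $\tr_\omega\chi\leq C$ and $|\nabla u|^2\leq C$ of \cite{ST3}.

\begin{proof}[Proof of Corollary \ref{cor}]
The two flows are related by $\tilde g(s)=(1+s)\,g(\log(1+s))$. Hence $R(\tilde g(s))=(1+s)^{-1}R(\cdot,\log(1+s))$, and Theorem \ref{main} applies.
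\end{proof}

\end{document}
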